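# A Convergent 1/N Expansion for the Real-Frequency Spectra of the Anderson Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density of states (DOS) and the spin-fluctuation spectrum of the infinite-$U$ Anderson impurity with degeneracy $N$ are expressed through convergent power series in $1/N$. Truncation at order $k$ gives approximations with proved error bounds that hold at all real frequencies, without broadening. At fixed temperature the error of the DOS is $O(N^{1-k})$ for every $k\ge1$. The hybridisation need not be weak, and the bounds hold down to temperatures of order $N^{-1/3}(\ln N)^{4/3}$, far below the Kondo temperature $T_K$ when $N$ is large. The Abrikosov–Suhl resonance (ASR) is shown to be a simple complex pole. Its height is asymptotically the unitarity limit divided by $(1+Ne^{-T_K/T})^2$. The quasi-elastic magnetic line is determined in the same way. The results require large $N$ and do not cover $N=2$ or $T=0$.

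## 1. Introduction

The post-NCA theory of Anders and Grewe [1,2] extends the non-crossing approximation (NCA) so that the DOS and the spin-fluctuation spectrum contain all diagrams up to order $1/N^2$. This is a classification of diagrams. It does not bound the error on the real axis, where the ASR has a height of order $N$ and a width of order $1/N$.

Later work has added the conserving $T$-matrix approximation [3], Monte Carlo sampling of corrections to the NCA [4], and skeleton expansions of third order at real frequencies [5] and fifth order in imaginary time [6]. Their convergence is assessed numerically, and Ref. [6] finds it slow for low-frequency quantities in the metallic regime. Algorithms with proved accuracy exist for static properties [7] and for thermal correlators up to a prescribed finite time [8]. To our knowledge, no error bound is available for a $1/N$ approximation to the unbroadened spectra in the Kondo regime.

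Here we construct approximations of every order in $1/N$, prove that they converge uniformly on the real axis, and bound their errors. Section 2 gives the diagram rules. Section 3 isolates the Kondo singlet in the local propagator and derives a convergent renewal equation. The DOS is treated in section 4 and the spin fluctuations in section 5. Section 6 examines the scope of the results, and section 7 concludes.

## 2. Theory

For $N\ge2$ the Hamiltonian is

$$H=\epsilon_f\sum_{m}X_{mm}+\sum_m\int d\epsilon\,\epsilon\,c_m^\dagger(\epsilon)c_m(\epsilon)+\frac1{\sqrt N}\sum_m\big(X_{m0}c_m+c_m^\dagger X_{0m}\big),$$

with $m=1,\dots,N$ and $c_m=\int d\epsilon\sqrt{\Gamma(\epsilon)/\pi}\,c_m(\epsilon)$. The chemical potential is zero, and the Anderson width is $\Gamma/N$.

We assume that $\Gamma$ is positive on the real axis and analytic in a strip $|\mathrm{Im}\,\epsilon|<d$, where $|\Gamma|\le C/(1+|\epsilon|^2)$. The band $\exp[-(\epsilon/W)^4]$ of Ref. [2] qualifies, as does a Lorentzian. The level $\epsilon_f$ is arbitrary.

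Fix any $T_1$ and let $0<T=1/\beta\le T_1$. Positive constants $C,c$ and all $O(\cdot)$ terms depend only on $\Gamma,\epsilon_f,T_1$. In a fixed energy unit put

$$\alpha=1/N,\qquad L=\ln(2+\beta),\qquad \Lambda=\beta L,\qquad \vartheta=\beta^3L^4/N .$$

Our smallness condition will be $\vartheta\le c$, which holds for $T\ge CN^{-1/3}(\ln N)^{4/3}$. The binding energy $T_K>0$ of the $N=\infty$ singlet and its weight $Z_0$ on the empty state are defined as usual [9] by

$$T_K-\epsilon_f=\int_{-\infty}^0\frac{\Gamma(\epsilon)\,d\epsilon}{\pi(T_K-\epsilon)},\qquad \frac1{Z_0}=1+\int_{-\infty}^0\frac{\Gamma(\epsilon)\,d\epsilon}{\pi(T_K-\epsilon)^2}.\tag{1}$$

We study three thermal correlators,

$$\mathcal C_j(t)=\langle A_j^\dagger(t)A_j\rangle=\int\rho_j(\omega)e^{-i\omega t}d\omega,\qquad A_+=X_{10},\quad A_-=X_{01},\quad A_S=X_{21}.$$

The DOS is $\rho(\omega)=\rho_+(\omega)+\rho_-(-\omega)$, and the spin-fluctuation spectrum is $S=N\rho_S$. By SU($N$) symmetry, $S$ is the spectrum of any traceless local moment $M$ with $\mathrm{tr}M^2=N$, and $\mathrm{Im}\chi(\omega)=\pi(1-e^{-\beta\omega})S(\omega)$.

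### Diagram rules

We apply direct perturbation theory [10,11] to $\mathrm{Tr}[A_j^\dagger e^{-itH}A_je^{-\beta H}e^{itH}]$ along the contour

$$\zeta:\quad it\to0\to\beta\to\beta+it .$$

Its three parts are the backward, thermal and forward branches. We call $\mathrm{Im}\,\zeta$ the real time of a point. The operator $A_j$ acts at $\zeta=\beta$. The local states at the start and end of the contour are $(0,1)$, $(1,0)$ and $(1,2)$ for $j=+,-,S$.

A diagram divides the contour into occupied *segments* and empty *gaps*. Each of its $p$ band lines joins a vertex $\zeta_a$, where the level is emptied, to a vertex $\zeta_c$, where it is filled. With the Fermi function $f$, define

$$g^>(\zeta)=\int\frac{d\epsilon}\pi\,\Gamma(1-f)e^{-\epsilon\zeta},\qquad g^<(\zeta)=\int\frac{d\epsilon}\pi\,\Gamma f e^{\epsilon\zeta}=g^>(\beta-\zeta).$$

Segments and lines form closed loops and open *strands*. For $j=+$ one strand runs from $A_j$ to the end of the contour. For $j=-$ one strand runs from the start to $A_j$. For $j=S$ both are present, with different flavours. The weights are:

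- $e^{-\epsilon_f\zeta}$ for a segment of complex length $\zeta$;
- $\alpha\,g^>(\zeta_c-\zeta_a)$ for a line on which $\zeta_a$ comes first, and $-\alpha\,g^<(\zeta_a-\zeta_c)$ otherwise;
- $-N$ for each closed loop, and $d\zeta$ for each vertex.

These are the ordinary fermionic Feynman rules, obtained by writing $X_{m0}=f_m^\dagger b$ and using Wick's theorem in the pseudo-particle vacuum. The terms with $p$ lines total at most $C_{t,\beta}^{\,p+1}/p!$. Thus the series converges absolutely, and the limit of a continuous band can be taken termwise.

The same rules on the thermal branch alone give the local partition function $Q=Q_0+NQ_1$, where the index is the local state at both ends.

A loop with a single line is of order $\alpha^0$. We sum these loops inside every gap, which gives a gap of length $\zeta$ the weight $P(\zeta)$. All remaining loops have at least two lines. A diagram with $p$ lines and $\ell$ loops is then of order $\alpha^k$, with

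$$k=p-\ell,\qquad p\le2k .\tag{2}$$

If a strand contains a line, this improves to $p\le 2k-1$.

**Lemma 1.** Let $\kappa_1=\min(\pi/2,\,d/2T_1)$. For $0\le\tau\le\beta$ and real $t$,

$$|g^\gtrless(\tau+it)|\le \frac{Ce^{-\kappa_1T|t|}}{1+|t|},\qquad\int_0^\beta g^\gtrless(\tau)\,d\tau\le CL .$$

*Proof.* For $|\mathrm{Im}\,\epsilon|\le\pi T/2$ we have $\mathrm{Re}\,e^{\beta\epsilon}\ge0$. With $x=\mathrm{Re}\,\epsilon$ this gives

$$|f|\le\min(1,e^{-\beta x}),\qquad|1-f|\le\min(1,e^{\beta x}).\tag{3}$$

Hence $\varphi=(1-f)e^{-\tau\epsilon}$ satisfies $|\varphi|\le1$. From $\varphi'=(\beta f-\tau)\varphi=[\beta-\tau-\beta(1-f)]\varphi$ we get $\int|\varphi'|\,dx\le4$. Shifting the energy integral to $\mathrm{Im}\,\epsilon=\mp\kappa_1T$ and integrating once by parts proves the first bound. The second integral equals $\int d\epsilon\,\Gamma\tanh(\beta\epsilon/2)/\pi\epsilon$. ∎

## 3. Local Propagator, Renewal Equation and Partition Function

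### The empty-state propagator

Each term of $P$ is a convolution of functions analytic in $0<\mathrm{Re}\,\zeta<\beta$ and continuous up to the boundary. So $P$ has these properties too and does not depend on the path of the gap. Summing the geometric series gives $\int_0^\infty e^{iwt}P(it)\,dt=i/D(w)$, where

$$D(w)=w-h(w),\qquad h(w)=\int\frac{d\epsilon}{\pi}\frac{\Gamma f}{\epsilon-y},\qquad y=\epsilon_f-w .$$

This is the resolvent of one level coupled to a continuum. On the real axis $\mathrm{Im}D=\Gamma(y)f(y)>0$. Therefore, for $0\le\mathrm{Re}\,\zeta\le\beta$,

$$P(\zeta)=\int\rho_0(x)e^{-\zeta x}dx,\qquad\rho_0(w)=\frac{\Gamma(y)f(y)}{\pi D(w)\overline{D(\bar w)}} .\tag{4}$$

**Lemma 2.** There are $T_0>0$ and a rate $\gamma=\kappa T$ such that, for $\zeta=\tau+it$ with $0\le\tau\le\beta$ and $t\ge0$,

$$P(\zeta)=Ze^{-E\zeta}+r(\zeta),\qquad|r(\zeta)|\le Ce^{-\gamma t-\tau E_r}\big(e^{-\tau\omega_K}+\beta e^{-\beta T_K/2}\big).\tag{5}$$

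Here $E_r=\mathrm{Re}E$ and $\omega_K=\epsilon_f-E_r$. For $T\le T_0$,

$$\omega_K=T_K+O(T^2),\qquad Z=Z_0+O(T^2),\qquad-\mathrm{Im}E=Z_0\Gamma(T_K)e^{-\beta T_K}[1+O(T)]\le\gamma/8 .\tag{6}$$

For $T>T_0$ one may take $Z=0$ and $E=\epsilon_f$. The constant $\kappa\le\kappa_1/2$ is chosen separately in the two ranges.

*Proof.* We have $h(w)=-i\int_0^\infty e^{-iyt}g^<(it)\,dt$. By Lemma 1, $h$ is analytic for $\mathrm{Im}\,w\ge-\kappa_1T/2$, with $|h|\le CL$ and $|h'|\le C\beta$.

First let $T$ be small. Let $D_0$ be the function $D$ at $T=0$, and put $E_0=\epsilon_f-T_K$. By (1),

$$\frac{D_0(w)}{w-E_0}=1+\int_{-\infty}^0\frac{\Gamma\,d\epsilon}{\pi(y-\epsilon)(T_K-\epsilon)} ,$$

so $|D_0(w)|\ge|w-E_0|$ for $\mathrm{Re}\,y>0$. The difference is

$$D-D_0=\int\frac{d\epsilon}{\pi}\,\frac{\Gamma(\epsilon)[f(\epsilon)-\theta(-\epsilon)]}{y-\epsilon}.$$

Move the positive half of the path along $\arg\epsilon=\pi/4$ up to height $d/2$, and then horizontally. On this path $|f-\theta|\le Ce^{-\beta|\mathrm{Re}\,\epsilon|}$. For $|\mathrm{Im}\,y|\le\min(\mathrm{Re}\,y/2,\,d/4)$ we obtain

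$$|D-D_0|\le CT/\min(|y|,1).$$

Since $\int(f-\theta)\,d\epsilon=0$, the bound improves to $CT^2$ on a fixed disc around $y=T_K$.

By Rouché's theorem, $D$ has one simple zero $E=E_0+O(T^2)$ in this disc. We set $Z=1/D'(E)=Z_0+O(T^2)$. Comparing imaginary parts in $D(E_r)=(E_r-E)[Z_0^{-1}+O(T^2)]$ gives the formula for $\mathrm{Im}E$.

We next show that

$$|D(w)|\ge c|w-E|\qquad\text{for }|\mathrm{Im}\,w|\le\gamma .\tag{7}$$

Near $E$ this follows from the estimate on the disc. Elsewhere in $\mathrm{Re}\,y\ge M_0T$ it follows from the bound on $D-D_0$, if the constant $M_0$ is large and $T$ is small.

For real $y\le M_0T$, we have $\mathrm{Im}D\ge c$ on bounded sets. Also $|h|\le C$ for $y\le-1$, because $\Gamma f$ is integrable and uniformly Lipschitz near such $y$. Thus $|D|\ge c(1+|w|)$ on this half-line. Since $|D(w)-D(\mathrm{Re}\,w)|\le C\kappa$, the bound extends to the strip for small $\kappa$. We then choose $T_0$ so small that $|\mathrm{Im}E|\le\gamma/8$.

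For $T_0<T\le T_1$ this last argument applies on the whole real axis, so $D$ has no zero in a strip.

Finally, shift the integral (4) to $\mathrm{Im}\,w=-\gamma$. For $T\le T_0$ the pole contributes $Ze^{-E\zeta}$. On the new path,

$$|\rho_0(w)|\le C|f(y)|/|w-E_r|^2 .\tag{8}$$

By (3), $|f(y)e^{-\tau w}|\le e^{-\tau\epsilon_f}$, which gives the first term in the bound on $r$ and settles $T>T_0$. For $T\le T_0$ the interval $|\mathrm{Re}\,y-T_K|\le T_K/2$ is treated separately. There $|f(y)e^{-\tau w}|\le e^{-\tau E_r-\beta T_K/2}$ and $\int dx/|w-E_r|^2\le\pi/\gamma$, which gives the second term. ∎

### Decomposition into blocks

We use (5) for gaps on the forward branch and its complex conjugate for all other gaps. Each gap is thereby labelled as a *pole gap* or an *$r$-gap*. We also multiply both the trace and $Q_0,Q_1$ by $e^{\beta E_r}$.

A line or an $r$-gap *covers* the closed interval of real times between its ends. The connected components of the covered set, together with the points $0$ and $t$, are called *blocks*. The thermal branch belongs to the block containing $0$. Cutting at uncovered times is the idea behind irreducible real-time kernels [12] and the polymer expansion of De Roeck and Kupiainen [13].

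The local state at an uncovered time $u$ is determined by the channel. No line crosses $u$, so at most two segments do, one on each real branch. A strand crosses $u$ an odd number of times, and a loop an even number of times. Hence every strand crosses exactly once and **no loop crosses at all**. The orientation of the strands then fixes the state:

| $j$ | forward branch | backward branch | frequency $\omega_j$ |
|---|---|---|---|
| $+$ | segment | pole gap | $\epsilon_f-\bar E$ |
| $-$ | pole gap | segment | $E-\epsilon_f$ |
| $S$ | segment | segment | $0$ |

An uncovered interval of length $u$ has weight $e^{-i\omega_ju}$. Assign the residue of each pole gap to the block containing its end with the smaller real time. Every loop lies in one block, and the sign of a line depends only on the order of its own ends. So the weight of a diagram is the product of the weights of its blocks and uncovered intervals. Conversely, any sequence of blocks with the tabulated boundary states forms a diagram.

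There are four kinds of block: those containing both $0$ and $t$, those containing only $0$, those containing only $t$, and those containing neither. Sum the weights of each kind with the factor $e^{izu}$, where $u$ is the length of the block, and integrate over $u$. Call the results $B_j(z)$, $I_j(z)$, $F_j(z)$ and $-i\Sigma_j(z)$. Summation over the number of intermediate blocks gives

$$\int_0^\infty e^{izt}\mathcal C_j(t)\,dt=\frac1{Q_0+NQ_1}\left[B_j(z)+\frac{i\,I_j(z)F_j(z)}{z-\omega_j-\Sigma_j(z)}\right].\tag{9}$$

For $T>T_0$ there are no pole gaps, and the second term is absent for $j=\pm$.

Each of $B,I,F,\Sigma,Q_0,Q_1$ is a power series in $\alpha$. By (2), its $k$-th coefficient is a finite sum of $N$-independent integrals with at most $2k$ lines. An intermediate block contains a line, so $\Sigma$ starts at order $\alpha$. The series $F$ starts with $1$.

**Theorem 1.** The coefficients are analytic for $\mathrm{Im}\,z>-\gamma/2$. There, with a constant $C_1$ and for all $k$,

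$$|I_{j,k}|,\ |F_{j,k}|,\ |Q_{0,k}|,\ |Q_{1,k}|,\ T|B_{j,k}|,\ \beta|\Sigma_{j,k}|\ \le\ C\,(C_1\Lambda^2)^k .\tag{10}$$

The series therefore converge geometrically, with ratio $\lambda=C_1\Lambda^2/N\le C\vartheta$. For $\vartheta\le c$, Eq. (9) holds in the upper half-plane. Its denominator has exactly one zero $z_j$ in $\mathrm{Im}\,z\ge-\gamma/4$, and there

$$z-\omega_j-\Sigma_j(z)=(z-z_j)[1+O(\lambda)],\qquad z_j=\omega_j+\alpha\Sigma_{j,1}(\omega_j)+O(\vartheta/N).\tag{11}$$

*Proof.* Consider a block of length $u$ with $p$ lines, leaving out its power of $\alpha$. It meets at most $p+1$ gaps, each with two possible labels. By (5), the segments and gaps together contribute at most $C^{p+1}$, times $e^{-\gamma t'}$ for each $r$-gap of real extent $t'$. The exponentials on the thermal branch are compensated by $e^{\beta E_r}$.

Every time in the block is covered. We may therefore extract a factor $e^{-\gamma u}$ and still retain, for a line of real extent $t'$, the decay $e^{-\gamma t'}/(1+t')$. By Lemma 1, integrating the remaining factor of a line over both ends gives at most $C(u+\beta)L$. This includes ends on the thermal branch.

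Now drop all ordering constraints between lines, and group the lengths into intervals $n\beta\le u<(n+1)\beta$. Since $\gamma\beta=\kappa$, the $p$-line contribution to $I$ or $F$ is bounded for $\mathrm{Im}\,z\ge-\gamma/2$ by

$$C^{p+1}\sum_{n\ge0}e^{-\kappa n/2}\,\frac{[(n+1)\Lambda]^p}{p!}\le C(C'\Lambda)^p .\tag{12}$$

The same bound holds for $Q_0$ and $Q_1$. In $B$ the additional integration over $t$ gives a factor $\beta$. In $\Sigma$ the earliest vertex is fixed, in at most $4p$ ways, and its line contributes $CL$ instead of $C(u+\beta)L$. This gives a factor $1/\beta$. Summing over $p\le2k$ proves (10).

These are bounds on absolute values, so they justify the summation in (9) for large $\mathrm{Im}\,z$. The identity extends by analyticity.

On $\mathrm{Im}\,z\ge-\gamma/4$, (10) and Cauchy's estimate give $|\Sigma_j|\le CT\lambda$ and $|\Sigma_j'|\le C\lambda$. Hence $z\mapsto\omega_j+\Sigma_j(z)$ is a contraction of this half-plane. Its fixed point satisfies (11), because $T\lambda^2=O(\vartheta/N)$. ∎

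### The partition function

For $T\le T_0$, Eqs. (5), (6) and (10) give $Q_0=Z_0+O(T+\vartheta)$.

In $Q_1$ every diagram with lines has one on the strand, so $p\le2k-1$. By (12),

$$NQ_1=Ne^{-\beta\omega_K}+Q_{1,1}+O(\Lambda^3/N),$$

$$Q_{1,1}=\int_0^\beta ds\;s\,e^{-s\omega_K}g^<(s)\,\big[e^{(\beta-s)E_r}P(\beta-s)\big].$$

The range $s>\beta/2$ contributes an exponentially small amount. For $s\le\beta/2$ the bracket is $Z_0+O(T)$, and $g^<(s)$ differs from its zero-temperature value by $O(T)$. Thus (1) gives $Q_{1,1}=1-Z_0+O(T)$, and

$$Q=(1+q)[1+O(T+\vartheta)],\qquad q=Ne^{-T_K/T}.\tag{13}$$

For $T>T_0$ we have $Q_1=1+O(\lambda)$ and $|Q_0|\le C$. After decreasing $T_0$ and the bound on $\vartheta$ if necessary, $Q\ge c$ in both ranges.

## 4. One-particle Spectra

To use (9) on the real axis we need a lower bound on $-\mathrm{Im}\,z_j$. Only two kinds of intermediate block are of order $\alpha$. The first has one line on the strand. The second has one loop with two lines, on the branch that carries the pole gap. They are described by

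$$\sigma(w)=-i\int_0^\infty du\,e^{iwu}g^>(iu)P(iu)=\iint\frac{d\epsilon\,dx}\pi\,\frac{\Gamma(\epsilon)[1-f(\epsilon)]\rho_0(x)}{w-\epsilon-x},$$

$$\Pi(w)=i\int_0^\infty du\,e^{iwu}g^<(iu)\int_0^u dv\,(u-v)e^{-i\epsilon_f(u-v)}g^>(iv)P(iv)=\int\frac{d\epsilon}\pi\,\frac{\Gamma f\,\sigma(w+\epsilon)}{(w+\epsilon-\epsilon_f)^2}.$$

The energy integrals apply for $\mathrm{Im}\,w>0$. The time integrals show that $|\sigma|\le CL$ and $|\Pi'|\le C\beta^3$ for $\mathrm{Im}\,w\ge-\gamma$. A block on the backward branch is the complex conjugate of its forward counterpart, so

$$\Sigma_{+,1}(\omega_+)=\sigma(\epsilon_f)-\overline{Z\,\Pi(E)},\qquad\Sigma_{-,1}(\omega_-)=-\overline{\Sigma_{+,1}(\omega_+)} .\tag{14}$$

**Lemma 3.** For $T\le T_0$,

$$-\mathrm{Im}\,\sigma(\epsilon_f)=Z_0\Gamma(T_K)+O(T),\qquad\Pi(E)=O(L),\qquad\mathrm{Im}[Z\Pi(E)]=O(T).$$

For $T>T_0$, $-\mathrm{Im}\,\sigma(\epsilon_f)\ge c$.

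*Proof.* With $y=\epsilon_f-x$,

$$-\mathrm{Im}\,\sigma(\epsilon_f)=\int dx\,\rho_0(x)\Gamma(y)[1-f(y)] .$$

This is positive and continuous in $T$, which proves the last claim.

For $T\le T_0$, shift the path down by $\gamma$. The pole gives $Z_0\Gamma(T_K)+O(T^2)$. By (3) and (8), the remainder is at most $C\int dx\,e^{-\beta|\mathrm{Re}\,y|}/|w-E_r|^2=O(T)$.

By (6), $\Pi(E)-\Pi(E_r)$ is exponentially small in $\beta$. In the energy integral for $\Pi(E_r)$, pass above $\epsilon=\omega_K$ on a semicircle of radius $\gamma$. The part $\mathrm{Re}\,\epsilon\ge T_K/2$ is $O(L\beta^2e^{-\beta T_K/2})$. The rest is $O(L)$, and its imaginary part is bounded by

$$C\int dx\,\rho_0(x)\int d\epsilon\,f(\epsilon)[1-f(\epsilon+E_r-x)]=C\int dx\,\rho_0(x)\frac{x-E_r}{e^{\beta(x-E_r)}-1}.$$

Since $v/(e^{\beta v}-1)\le Te^{-\beta v/2}$ for real $v$, this is at most $CTe^{\beta E_r/2}P(\beta/2)\le C'T$. Finally, $\mathrm{Im}Z=O(T^2)$. ∎

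Write $\Delta=\Gamma(T_K)/N$ and $\Delta^*=Z_0\Delta$. For $T\le T_0$, Eqs. (6), (11), (14) and Lemma 3 yield

$$-\mathrm{Im}\,z_\pm=(1+q)\Delta^*[1+O(T+\vartheta)],\qquad\omega_*:=\mathrm{Re}\,z_+=T_K+O(T^2+L/N).\tag{15}$$

We take $T_0$ and the bound on $\vartheta$ small enough that $\mathrm{Im}\,z_\pm\le-c/N$. Then (9) continues analytically across the real axis, and $\pi\rho_\pm(\omega)$ is its real part at $z=\omega$.

Define $\rho^{(k)}$ by cutting each of $B,I,F,\Sigma,Q_0,Q_1$ in (9) after the term $\alpha^k$.

**Theorem 2.** Let $T\le T_1$ and $\vartheta\le c$. For every $k\ge1$,

$$\sup_{\omega\in\mathbb R}\big|\rho(\omega)-\rho^{(k)}(\omega)\big|\le CN^2\left(\frac{C_1\beta^2L^2}{N}\right)^{k+1},\tag{16}$$

with constants independent of $k$, $N$ and $T$. If also $T\le T_0$, then

$$\sup_{\omega\in\mathbb R}\left|\pi\Delta\,\rho(\omega)-\frac{\Delta^{*2}}{(\omega-\omega_*)^2+(1+q)^2\Delta^{*2}}\right|\le C(T+\vartheta).\tag{17}$$

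*Proof.* The derivations of (11), (13) and (15) use only the coefficients of order zero and one, together with bounds on the remaining terms. They therefore apply to every truncation with $k\ge1$. Both the exact and the truncated expression have $Q\ge c$, and their denominators have modulus at least $c/N$ on the real axis. The square bracket in (9) is thus $O(N)$.

By (10), truncation changes:

- $I$ and $F$ by $O(\lambda^{k+1})$;
- $\Sigma$ by $O(T\lambda^{k+1})$;
- $B$ by $O(\beta\lambda^{k+1})$;
- $Q$ by $O(N\lambda^{k+1})$.

Each of these changes (9) by at most $CN^2\lambda^{k+1}$. This proves (16).

For (17), the initial blocks without lines give

$$I_+=\bar Ze^{-\beta(\bar E-E_r)}+O(\lambda)=Z_0+O(T+\vartheta),\qquad I_-=Ze^{-\beta\omega_K}+O(\lambda)=O(T+\vartheta).$$

Moreover $F_\pm=1+O(\lambda)$ and $\Delta B_\pm=O(\beta/N)$. Hence $\Delta\rho_-=O(T+\vartheta)$. By (11) and (13),

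$$\pi\Delta\rho_+(\omega)=\frac{\Delta^*}{1+q}\,\mathrm{Re}\,\frac{i}{\omega-z_+}+O(T+\vartheta).$$

Inserting (15) completes the proof. ∎

At fixed $T$, the bound (16) is $O(N^{1-k})$. For example, $k=4$ gives the DOS with error $O(N^{-3})$ at every frequency, including the top of the ASR. Throughout the allowed temperature range $\lambda\le CN^{-1/3}$, so any prescribed power of $1/N$ is reached at a fixed order.

For $q\to0$, Eq. (17) becomes the Lorentzian of weight $Z_0$ known from variational and slave-boson theory [9,14], with the unitarity height $1/\pi\Delta$. Here it is established for the exact spectrum. For a band that is flat on the scale $T_K$, (1) gives $\Delta^*\simeq\pi(1-Z_0)T_K/N$, the width expected from Friedel's sum rule. On heating through $T_K/\ln N$, the resonance loses weight by a factor $1+q$ and broadens by the same factor.

## 5. Spin-Fluctuations

In the channel $S$, an intermediate block of order $\alpha$ has one line on either strand. Therefore

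$$\Sigma_{S,1}(z)=\sigma(\epsilon_f+z)-\overline{\sigma(\epsilon_f-\bar z)},\qquad z_S=2i\alpha\,\mathrm{Im}\,\sigma(\epsilon_f)+O(\vartheta/N).$$

Lemma 3 gives $\mathrm{Im}\,z_S\le-c/N$ in both temperature ranges. For $T\le T_0$ it gives $z_S=-2i\Delta^*[1+O(T+\vartheta)]$. Define $S^{(k)}$ by the same truncation as before.

**Theorem 3.** Let $T\le T_1$ and $\vartheta\le c$. For every $k\ge1$,

$$\sup_{\omega\in\mathbb R}\big|S(\omega)-S^{(k)}(\omega)\big|\le CN^3\left(\frac{C_1\beta^2L^2}{N}\right)^{k+1}.\tag{18}$$

If also $T\le T_0$, then

$$\sup_{\omega\in\mathbb R}\left|2\pi\Delta^*S(\omega)-\frac q{1+q}\,\frac{4\Delta^{*2}}{\omega^2+4\Delta^{*2}}\right|\le C(T+\vartheta).\tag{19}$$

*Proof.* The proof of (16) applies unchanged. The additional factor $N$ in (18) comes from $S=N\rho_S$.

In this channel every block with lines has one on a strand, so $p\le2k-1$. Without lines there is no block containing both $0$ and $t$. By (12),

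$$NB_S=O(\beta\Lambda),\qquad NI_S(z)=Ne^{-\beta\omega_K}+I_{S,1}(z)+O(\Lambda^3/N),$$

and $|I_{S,1}'|\le C\beta\Lambda$ on the real axis.

The line in $I_{S,1}$ ends at a point $\zeta_c$ of the thermal branch. It begins earlier on that branch or on the backward branch. Put $G(\zeta)=e^{\epsilon_f\zeta}g^>(\zeta)P(\zeta)$. Then

$$I_{S,1}(0)=e^{-\beta\omega_K}\int_0^\beta d\zeta_c\int_{0\to\zeta_c\to\zeta_c-i\infty}G(\zeta)\,d\zeta=\beta e^{-\beta\omega_K}\int_0^{-i\infty}G(\zeta)\,d\zeta=O(T).$$

The second equality is Cauchy's theorem, and the final estimate uses Lemma 1. It follows that

$$NI_S(\omega)=q[1+O(T)]+O(T+\vartheta)+O(\beta\Lambda|\omega|).$$

Insert this into (9), with $F_S=1+O(\lambda)$, and use (11) and (13). Since $|\omega|\le C|\omega-z_S|$, the last term contributes $O(\beta\Lambda/N)=O(\vartheta)$ to $\Delta^*S$. The same holds for $NB_S$. The remaining term is the Lorentzian in (19). ∎

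The quasi-elastic line thus has half-width $2\Delta^*$ and weight $q/(1+q)$ to leading order. It disappears at the temperature where the ASR forms. The inelastic spectrum is of lower height and is not resolved by (19), but it is controlled by (18).

## 6. Critical Examination of the Expansion

The ratio form of (9) is essential. A plain Taylor series in $1/N$ would expand both the resonance denominator and $1/(1+q)$. Neither expansion is uniform in frequency and temperature. The series in (9) avoid both difficulties, and their radius of convergence decreases no faster than a power of $T$.

The theorems do not follow from weak-coupling results such as Ref. [13], which require a small total coupling to the bath. Here $\Gamma$ is fixed and may greatly exceed $T_K$. The slow mode is the many-body singlet, which appears only after all one-line loops have been summed. The small parameter is supplied by (2), and the factorisation by the fact that no loop crosses an uncovered time.

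The limits of the results are as follows.

- The constants are not evaluated, and they depend on the ratio of $T_K$ to the bandwidth. No accuracy is claimed for $N=2,\dots,6$, where Ref. [2] performs its calculations.
- At a given $N$ the proof stops at $T\sim N^{-1/3}(\ln N)^{4/3}$. It gives no information on zero-temperature threshold exponents and does not prove Friedel's sum rule at $T=0$.
- A finite truncation is not derived from a generating functional. Positivity and exact relations hold up to the proved errors. Replacing $\rho^{(k)}$ or $S^{(k)}$ by its positive part cannot increase these errors.

## 7. Conclusion and Outlook

For large degeneracy, the DOS and spin-fluctuation spectrum treated through order $1/N^2$ in Ref. [2] are now given to all orders by Eq. (9). The approximations converge to the exact spectra uniformly on the real axis, with the bounds (16) and (18). The temperature range includes the formation of the ASR near $T_K/\ln N$ and extends well below it. The line shapes in this range are (17) and (19).

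The restriction on temperature comes from taking absolute values in (12), which discards the oscillation of virtual occupied segments at frequency $T_K$. Exploiting that oscillation is a possible route to lower temperatures and to useful constants at moderate $N$.
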